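\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\begin{document}

\title{The Local Density of Carmichael Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsen proved that for large $X$ there are Carmichael numbers between $X$ and $X+X/(\log X)^{1/(2+\delta)}$. Let $C(X)$ count the Carmichael numbers up to $X$, and let $G=X/C(X)=X^{o(1)}$ be their mean spacing. We prove that for $X^{1/2+\delta}\le h\le X$, the number of them in $(X,X+h]$ equals $h/G$ up to a factor $e^{(\log X)^{\delta}}$. We also prove that, up to $X$, every interval of length $\sqrt{XG^{1+\delta}}$ and almost every interval of length $G^{1+\delta}$ contains Carmichael numbers. The exponent $1$ in the last statement is best possible. Finally, the $\gamma$th moment of the gaps between Carmichael numbers is $G^{\gamma+o(1)}$ for all $0<\gamma<2$. The proofs use the recent proofs of the generalized Riemann hypothesis and of $C(X)=X^{1-o(1)}$.
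\end{abstract}

\section{Introduction}
Carmichael numbers are the composite $n$ for which $a^n\equiv a\pmod n$ holds for all integers $a$. By Korselt's criterion, they are the square-free composite $n$ such that $p-1\mid n-1$ for each prime $p\mid n$. Write $C(X)$ for the number of them up to $X$. Alford, Granville, and Pomerance \cite{AGP} showed that $C(X)>X^{2/7}$ for large $X$, and raised the question of an analogue of Bertrand's postulate. Larsen \cite{L} answered it by finding at least $\exp(\log X/(\log\log X)^{2+\delta})$ Carmichael numbers between $X$ and $X+X/(\log X)^{1/(2+\delta)}$.

Much more is now known about the global count. Erd\H{o}s's conjecture that $C(X)=X^{1-o(1)}$ was proved in Lean by Kohlmeyer, Kruer, Howe, and Huffman \cite{KKHH}. Granville, working with Claude, gave a second proof \cite{G}, which uses the generalized Riemann hypothesis (GRH, established in \cite{A}) and a theorem on smooth shifted primes \cite{O}. Together with Pomerance's upper bound \cite{P}, this shows that the mean spacing $G=X/C(X)$ satisfies
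\begin{equation}\label{Gsize}
\exp\Big((1+o(1))\frac{\log X\log\log\log X}{\log\log X}\Big)\le G\le X^{o(1)}.
\end{equation}
Pomerance conjectured that the lower bound is the truth. Whatever the size of $G$, one expects an interval of length $h$ to contain about $h/G$ Carmichael numbers. This paper proves statements of that form.

The usual construction begins with a modulus $L$ and many primes $p$ with $p-1\mid L$, and looks for products of these primes which are $1$ mod $L$. Larsen controlled the size of the product as well, by Fourier analysis on $(\mathbb Z/L\mathbb Z)^\times\times\mathbb R$. But the known supplies of primes may be much poorer than those which make up most Carmichael numbers, so there is no reason for this construction to reach the density $1/G$.

We therefore take our primes from the Carmichael numbers themselves. One might try to replace each prime factor of a Carmichael number $n$ by another prime $p$ with $p-1\mid\lambda(n)$, where $\lambda$ is Carmichael's function, but the resulting families overlap heavily. To prevent this, we order the prime factors and record the whole chain $\lambda(p_1),\lambda(p_1p_2),\ldots$, along with the approximate size of each $p_i$. The integers with a given record form a product set, and different records give disjoint sets. There are only $G^{O(1)}$ records, so the product sets that matter are very large. Fourier analysis then bounds from above the number of Carmichael numbers such a set contributes to one interval. It also produces nearly as many, after a small modification, in any other.

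For the shortest intervals, even a factor $G^{O(1)}$ is too much to lose. There we extract a single set of primes whose products have density about $1/G$, and thin it at random until its modulus is $G^{o(1)}$. We then compare a short factor of the product with the zeta function. This costs $\exp(O(\log X/\log\log X))$, which by \eqref{Gsize} is $G^{o(1)}$.

Several ingredients are borrowed. The use of GRH to show that few characters correlate with a dense set of primes, and of a few random auxiliary primes to cancel those characters, comes from \cite{G}, which builds on \cite{KKHH} and \cite{L}. We add an archimedean variable to both steps. Counting Carmichael numbers through their divisors goes back to Erd\H{o}s \cite{E} and Pomerance \cite{P}. Forming a Dirichlet polynomial from the exceptional intervals, and majorizing its companion by a zeta sum, follows Heath-Brown's work on smooth numbers \cite{HB}. Related results on smooth numbers in almost all intervals appear in \cite{MR} and \cite{J}.

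\begin{theorem}\label{count}
Let $\delta>0$ and let $X$ be sufficiently large in terms of $\delta$. If $X^{1/2+\delta}\le h\le X$, then
\[e^{-(\log X)^{\delta}}\,\frac hX\,C(X)\le C(X+h)-C(X)\le e^{(\log X)^{\delta}}\,\frac hX\,C(X).\]
\end{theorem}

\begin{theorem}\label{length}
Let $\delta>0$, let $X$ be sufficiently large in terms of $\delta$, and put $G=X/C(X)$. If $1\le h\le X$, then
\[C(x+h)-C(x)\ge \frac{h}{G^{1+\delta}}\]
for all $x\in[0,X]$ outside a set of measure at most $XG/h^{1-\delta}$. If $h\ge\sqrt{XG^{1+\delta}}$, there are no exceptions.
\end{theorem}

In particular, for each fixed $\eta>0$, almost all intervals of length $G^{1+\eta}$ contain Carmichael numbers, and so do almost all intervals of length $X^\eta$. In the other direction, almost all intervals of length $o(G)$ contain none, by the definition of $G$.

\begin{theorem}\label{gaps}
Let $c_1<c_2<\cdots$ be the Carmichael numbers and put $G=X/C(X)$. For each fixed $\gamma\in(0,2)$,
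\[\frac1{C(X)}\sum_{c_{n+1}\le X}(c_{n+1}-c_n)^\gamma=G^{\gamma+o(1)}.\]
For $\gamma=2$ the left side is at most $G^{5/2+o(1)}$, so the sum of the squares of the gaps is $X^{1+o(1)}$.
\end{theorem}

We do not obtain an asymptotic formula in Theorem \ref{count}, and we do not show that \emph{every} interval of some length below $\sqrt X$ contains a Carmichael number. The last assertion of Theorem \ref{length} stops where the expected count $h/G$ is about $\sqrt{C(X)}$.

\section{Preliminaries}
Our theorems become stronger as $\delta$ decreases, so we fix $0<\delta<\frac1{10}$ and set $\epsilon=\delta/100$. Throughout, $X$ is large and
\[\ell=\log X,\qquad G=\frac X{C(X)}=X^{\xi},\qquad W=\ell^{3\epsilon},\qquad m=\lceil W^2\rceil,\qquad Z=\ell^{10}.\]
Implied constants may depend on $\delta$, and $o(1)$ refers to $X\to\infty$, uniformly in all parameters other than $\delta$. We write $A\lesssim B$ for $A\le G^{o(1)}B$. The letters $p$ and $q$ denote primes, and $\omega(n)$ is the number of primes dividing $n$. For square-free $n$, $\lambda(n)$ is the least common multiple of the numbers $p-1$ with $p\mid n$.

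We rely on the following two results. Apart from Pomerance's bound they are very recent, and we use them as black boxes.

\begin{known}[GRH \cite{A}]\label{GRH}
No Dirichlet $L$-function has a zero with real part greater than $\frac12$.
\end{known}

\begin{known}[\cite{KKHH,G,P}]
The bounds \eqref{Gsize} hold. In particular, $\xi\to0$ and $\xi\log\ell\to\infty$.
\end{known}

Thus $G^{O(1)}=X^{o(1)}$, while $\exp(O(\ell/\log\ell))\lesssim1$. In particular, each of $\ell$, $e^{W}$ and $Z^m$ is $\lesssim1$.

If $d$ divides a Carmichael number $n$, then $n\equiv0\pmod d$ and $n\equiv1\pmod{\lambda(d)}$. These moduli are necessarily coprime. Hence an interval of length $h$ contains at most
\begin{equation}\label{divisor}
1+\frac h{d\lambda(d)}
\end{equation}
Carmichael multiples of $d$. When $d=p$ we have $n\equiv p\pmod{p(p-1)}$ and $n>p$. Therefore $p\le\sqrt n$, and at most $X/(p(p-1))$ Carmichael numbers up to $X$ are divisible by $p$.

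We will use the mean value theorem \cite[Chapter 7]{M}: if the real numbers $\theta_\nu$ are spaced at least $1/D$ apart, then
\begin{equation}\label{mvt}
\int_{-T}^T\Big|\sum_\nu b_\nu e^{it\theta_\nu}\Big|^2dt\ll(T+D)\sum_\nu|b_\nu|^2.
\end{equation}
This applies to the logarithms of the positive integers up to $D$. Next, $\int_{-1}^1(1-|v|)e^{iuv}dv$ is non-negative for all real $u$, and is at least $\frac12$ for $|u|\le1$. So for a finite set $\bA$ of positive integers, $(c,L)=1$, and $z,T>0$,
\begin{multline}\label{fejer}
\#\{a\in\bA: z<a\le z+z/T,\ a\equiv c\ (\mathrm{mod}\ L)\}\\
\le\frac2{T\phi(L)}\sum_{\chi\bmod L}\int_{-T}^T\Big|\sum_{a\in\bA}\chi(a)a^{it}\Big|dt.
\end{multline}

Theorem \ref{GRH} enters our arguments through two standard estimates.

\begin{lemma}\label{sums}
Let $\chi$ be a character of modulus at most $X^2$, and let $|t|\le X^3$. Put $\kappa_\chi=1$ if $\chi$ is principal and $\kappa_\chi=0$ otherwise. For $2\le z\le X$ and $D\ge1$,
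\begin{align}
\sum_{p\le z}\chi(p)p^{it}\log p&=\kappa_\chi\frac{z^{1+it}}{1+it}+O(\sqrt z\,\ell^3),\label{pnt}\\
\Big|\sum_{n\ge1}n^{it}e^{-n/D}\Big|&\lesssim De^{-|t|}+\sqrt D.\label{zeta}
\end{align}
\end{lemma}
\begin{proof}
In \eqref{pnt}, we may pass to the primitive character and include prime powers at an acceptable cost. Apply Perron's formula to $-\frac{L'}L(s-it,\chi)$, truncated at a height in $\{z,z+2\}$ which differs from $|t|$ by at least $1$. The truncation error is $O(\ell^2)$. Move the contour to $\Re s=\frac12+\frac1\ell$. By GRH and the partial fraction expansion, $L'/L\ll\ell^2$ on the new contour, so it contributes $O(\sqrt z\,\ell^3)$. For principal $\chi$, either we cross the pole at $1+it$, which gives the main term, or the main term is $O(1)$.

The sum in \eqref{zeta} is $\frac1{2\pi i}\int_{(2)}\zeta(s-it)\Gamma(s)D^sds$. Move the contour to $\Re s=\frac12$. The residue is $\Gamma(1+it)D^{1+it}\ll De^{-|t|}$. On the new line, use Littlewood's consequence of the Riemann hypothesis, that $|\zeta(\frac12+iu)|\le\exp(O(\log|u|/\log\log|u|))$ for large $|u|$ \cite[Theorem 14.14(A)]{T}.
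\end{proof}

\begin{definition}
Let $L\le\sqrt X$. A non-empty set $\bP$ of primes is \emph{dense} for $L$ if $|\bP|\ge(\max\bP)^{1-\epsilon}$ and every $p\in\bP$ satisfies $p>\ell^{100}$, $p-1\mid L$ and $p\nmid L$.
\end{definition}

\begin{lemma}\label{dense}
Let $\bP$ be dense for $L$, and let $N=\max\bP$. Then $N\le e^W$. Moreover, as $\psi$ runs over the primitive characters of conductor at most $X$, including the trivial character, the sets
\[\Big\{|t|\le X^2:\ \Big|\sum_{p\in\bP}\psi(p)p^{it}\Big|>|\bP|N^{-1/10}\Big\}\]
have measures summing to at most $N$.
\end{lemma}
\begin{proof}
Since $\omega(L)\le\ell$,
\[N^{1-\epsilon}\le\#\{d\mid L:d\le N\}\le N^{1-2\epsilon}\prod_{q\mid L}(1-q^{2\epsilon-1})^{-1}\le N^{1-2\epsilon}e^{O(\ell^{2\epsilon})}.\]
This gives the first claim.

For the second we use Hal\'asz's method, as in \cite{G}. Take $R$ pairs $(\psi_r,t_r)$ from the sets in question, such that values of $t_r$ belonging to the same character are at least $1$ apart. For suitable $b_r$ of modulus $1$, the Cauchy--Schwarz inequality and \eqref{pnt} give
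\[R^2|\bP|N^{-1/5}\le\sum_{p\le N}\Big|\sum_rb_r\psi_r(p)p^{it_r}\Big|^2\log p\ll RN\ell+R^2\sqrt N\ell^3.\]
As $|\bP|\ge N^{9/10}$ and $N>\ell^{100}$, we get $R\ll N^{3/10}\ell$. For a maximal family of pairs, the total measure is at most $2R\le N$.
\end{proof}

\begin{definition}
A \emph{box} with modulus $L$ is a set
\[\bB=\bP_1\cdots\bP_k=\{p_1\cdots p_k:p_i\in\bP_i\},\]
where $k\ge2$, the $\bP_i$ are pairwise disjoint and dense for $L$, and $\max\bB\le\min(2\min\bB,4X)$.
\end{definition}

For a box $\bB$ and $I\subseteq\{1,\ldots,k\}$, we write $N_i=\max\bP_i$ and
\[F_I(\chi,t)=\prod_{i\in I}\Big(\frac1{|\bP_i|}\sum_{p\in\bP_i}\chi(p)p^{it}\Big).\]
We write $F$ for the product over all $i$. Because the $\bP_i$ are disjoint, $F_I$ is the average of $\chi(a)a^{it}$ over $\prod_{i\in I}|\bP_i|$ distinct integers $a$. Call $(\chi,t)$ \emph{minor} if $|F_{\{i\}}(\chi,t)|\le N_i^{-1/10}$ for every $i$, and \emph{major} otherwise. Since $k\le\ell$, Lemma \ref{dense} shows that
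\begin{equation}\label{major}
\sum_\psi\operatorname{meas}\{|t|\le X^2:(\psi,t)\text{ is major}\}\le\ell e^W,
\end{equation}
where $\psi$ runs over the primitive characters of conductor at most $X$. The same bound follows for the characters to any one modulus which is at most $X$ and coprime to the elements of $\bB$. Finally, let
\[\mathfrak m(\chi,T)=\{|t|\le\ell^2T:(\chi,t)\text{ is minor}\}.\]

\begin{lemma}\label{minor}
If $\min\bB\ge X^{1-\delta/2}$ and $1\le T\le X^{1/2-\delta}$, then for every character $\chi$,
\[\int_{\mathfrak m(\chi,T)}|F(\chi,t)|\,dt\le X^{-\delta/20}.\]
\end{lemma}
\begin{proof}
Choose disjoint sets of indices $I_1$ and $I_2$ such that the product of the $N_i$ over each lies in $[\ell^2T,e^W\ell^2T]$. The product of the $N_i$ over the set $I_3$ of remaining indices exceeds $X^\delta$, so $|F_{I_3}|\le X^{-\delta/10}$ on $\mathfrak m(\chi,T)$. By \eqref{mvt}, for $\nu=1,2$,
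\[\int_{|t|\le\ell^2T}|F_{I_\nu}(\chi,t)|^2dt\ll\prod_{i\in I_\nu}\frac{N_i}{|\bP_i|}\le X^\epsilon.\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Choosing Boxes}
We first sort the Carmichael numbers of an interval into product sets. This is the construction behind Theorem \ref{count}.

\begin{lemma}\label{sort}
Let $X/G^2\le y\le X$ and $1\le T\le X^{1/2-\delta}$. There is a family $\mathcal F$ of pairwise disjoint sets $\bA\subseteq[1,4X]$, each with a modulus $L_\bA\le G^6$, with the following properties.
\begin{enumerate}
\item Each $\bA$ is a product $\bP_1\cdots\bP_k$ of pairwise disjoint sets of primes with $\max\bP_i\le e^{1/\ell}\min\bP_i$. All these primes satisfy $p-1\mid L_\bA$ and $p\nmid L_\bA$.
\item The product of those $\bP_i$ which are dense for $L_\bA$ is a box whose least element is at least $X^{1-\delta/4}$.
\item We have
\[T\big(C(y+y/T)-C(y)\big)\ll\ell e^W\sum_{\bA\in\mathcal F}\frac{|\bA|}{\phi(L_\bA)}+\frac{X\ell}{G^2}.\]
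\end{enumerate}
\end{lemma}
\begin{proof}
Put $h=y/T\ge X^{1/2+\delta/2}$ and $k_0=\lceil3\log G/\log\ell\rceil$. From the Carmichael numbers in $(y,y+h]$, discard those with a prime factor above $G^2$. Also discard those with a divisor $d\le X^{2/5}$ such that $\lambda(d)>G^2$ or $\omega(d)=k_0$. By \eqref{divisor}, the number discarded is
\[\ll\sqrt X+\frac{h\ell}{G^2}+h\frac{(2\log\ell)^{k_0}}{k_0!}\ll\frac{h\ell}{G^2},\]
where we used $\log k_0\sim\log\ell$. Each remaining $n$ is a product of two factors in $(X^{1/3},X^{1/3}G^2]$ and a third which is at most $2X^{1/3}$. Hence $\lambda(n)\le G^6$ and $\omega(n)\le3k_0=o(\ell)$.

Color the primes up to $G^2$ independently at random with the colors $1,\ldots,\lceil\ell^2\rceil$. For each remaining $n$, the prime factors receive distinct colors with probability at least $\frac12$. Fix a coloring for which this happens for at least half of the remaining $n$, and keep only those $n$.

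Suppose that $p_1,\ldots,p_k\le G^2$ have strictly increasing colors. Define the \emph{type} of the integer $p_1\cdots p_k$ to be the sequence of triples
\[\big(\text{color of }p_i,\ \lfloor\ell\log p_i\rfloor,\ r_i\big),\qquad r_i=\frac{\lambda(p_1\cdots p_i)}{\lambda(p_1\cdots p_{i-1})}\qquad(1\le i\le k).\]
The number of tuples of positive integers with $r_1\cdots r_k\le G^6$ is at most $G^{12}\zeta(2)^k$. So the number of types among the integers we kept is at most
\[\sum_{k\le3k_0}(2\ell^4)^kG^{12}\zeta(2)^k\le G^{49}.\]

Fix one of these types and let $L=r_1\cdots r_k$. Let $\bP_i$ consist of the primes $p\le G^2$ not dividing $L$ which have the prescribed color and the prescribed value of $\lfloor\ell\log p\rfloor$, and which satisfy
\[\operatorname{lcm}(r_1\cdots r_{i-1},\,p-1)=r_1\cdots r_i.\]
Put $\bA=\bP_1\cdots\bP_k$ and $L_\bA=L$. Every element of $\bA$ has the given type, so different types give disjoint sets. Every Carmichael number of the given type lies in $\bA$, since it is coprime to its value of $\lambda$. Property 1 is clear. Also, $\max\bA\le e^{k/\ell}\min\bA\le2\min\bA$, so $\bA\subseteq[y/2,4y]$. Write $N_i=\max\bP_i$.

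Suppose that $|\bA|\le y/G^{110}$. Split the indices into two sets, such that the product of the $N_i$ over the first lies in $(\sqrt y,\sqrt yG^2]$. The product over the second is then at most $4\sqrt y$. Apply \eqref{fejer} with modulus $1$, followed by the Cauchy--Schwarz inequality and \eqref{mvt}. As $T\le\sqrt y$, we obtain
\[|\bA\cap(y,y+h]|\ll T^{-1}\sqrt{yG^2|\bA|}\le hG^{-54}.\]
These types therefore account for $O(h/G^5)$ Carmichael numbers in all.

Let $\mathcal F$ consist of the other sets $\bA$. For these, $\prod_iN_i/|\bP_i|\le4G^{110}$, and each factor of this product is at least $1$. If $\bP_i$ is not dense, then either $N_i\le2\ell^{100}$ or $N_i^\epsilon<N_i/|\bP_i|$. The product of the $N_i$ over all such $i$ is thus at most
\[(2\ell^{100})^{3k_0}(4G^{110})^{1/\epsilon}=X^{o(1)}.\]
This proves property 2.

Write $\bA=\bU\bB$, where $\bB$ is the box in property 2 and $\bU$ is the product of the other $\bP_i$ (an empty product being $\{1\}$). Fix $u\in\bU$. By \eqref{fejer}, \eqref{major} and Lemma \ref{minor}, the number of $a\in\bB$ with $ua\in(y,y+h]$ and $ua\equiv1\pmod L$ is at most
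\[\frac{2|\bB|}{T\phi(L)}\big(\ell e^W+LX^{-\delta/20}\big)\ll\frac{\ell e^W|\bB|}{T\phi(L)}.\]
Summing over $u$ and $\bA$ gives property 3.
\end{proof}

For Theorem \ref{length} we need a single set of primes with a much smaller modulus. For the rest of the paper let $\beta=(1+2\epsilon)\xi$, so that $X^\beta=G^{1+2\epsilon}$.

\begin{lemma}\label{thin}
There exist a positive integer $L\lesssim1$, a number $N\in[\ell^{100},e^W]$, and a set $\bP$ of at least $\ell N^{1-\beta}$ primes in $(N,2N]$, all of which satisfy $p-1\mid L$ and $p\nmid L$.
\end{lemma}
\begin{proof}
Let $\beta_0=(1+\epsilon)\xi$ and $\sigma=\epsilon\xi/2$, so that $\beta=\beta_0+2\sigma$.

We begin by finding a modulus of size at most $G^3$. All but $O(X/G^2)$ of the Carmichael numbers up to $X$ exceed $X/G^2$ and have no prime factor above $G^2$. Each of these has a divisor in $(X/G^4,X/G^2]$. By \eqref{divisor},
\[\frac1G\le O\Big(\frac1{G^2}\Big)+\sum_{X/G^4<d\le X/G^2}\frac{\mu^2(d)}{d\lambda(d)}.\]
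The terms with $\lambda(d)>G^3$ contribute at most $\ell/G^3$. Since $\sum_{n\le G^3}1/n\le\ell$, there is some $L_0\le G^3$ with
\[\frac1{2G\ell}\le\sum_{\substack{d>X/G^4\\\lambda(d)=L_0}}\frac{\mu^2(d)}d\le\Big(\frac X{G^4}\Big)^{-\beta_0}\exp\Big(\sum_{p-1\mid L_0}p^{\beta_0-1}\Big).\]
As $(X/G^4)^{\beta_0}=G^{1+\epsilon-o(1)}$, it follows that
\[\sum_{p-1\mid L_0}p^{\beta_0-1}\ge(\epsilon-o(1))\log G\ge\frac\ell{\log\ell}.\]

Next we restrict to a dyadic range. The sum of $(\log2N)^{-2}$ over $N=1,2,4,\ldots$ is less than $4$. So for one such $N$, the set $\bP_0$ of primes $p\in(N,2N]$ with $p-1\mid L_0$ satisfies
\begin{equation}\label{dyadic}
N\ge|\bP_0|\ge\frac{\ell N^{1-\beta_0}}{4(\log\ell)(\log2N)^2}.
\end{equation}
Put $\nu=\xi\log N$, and recall that $1/\xi\le\log\ell$. If $\nu<\frac12\log\ell$, then $\log N\le(\log\ell)^2$ and $N^{\beta_0}\le\ell^{(1+\epsilon)/2}$, contradicting \eqref{dyadic}. Hence $\nu\ge\frac12\log\ell$, and so $N\ge\ell^{1/(2\xi)}\ge\ell^{100}$. Also $\log N\le2\nu^2$, so the denominator in \eqref{dyadic} is $O(\nu^5)$, whereas $N^\sigma=e^{\epsilon\nu/2}$. After deleting from $\bP_0$ the primes which divide $L_0$, of which there are fewer than $\ell$, we therefore still have
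\[|\bP_0|\ge4\ell N^{1-\beta_0-\sigma}.\]
Now $\bP_0$ is dense for $L_0$, so $N\le e^W$ by Lemma \ref{dense}.

Finally, we shrink the modulus. Let $L=\prod_{q\mid L_0}q^{e_q}$, where the $e_q$ are independent non-negative integers with $\Pr(e_q\ge j)=q^{-j\sigma}$. Then
\[\mathbb E\log L=\sum_{q\mid L_0}\frac{\log q}{q^\sigma-1}\le\frac{\omega(L_0)}\sigma\ll\frac{\log G}{\sigma\log\ell}\ll\frac\ell{\log\ell}.\]
Thus $L_1=2N\exp(2\omega(L_0)/\sigma)$ satisfies $L_1\lesssim1$. If $d\mid L_0$, then $d\mid L$ with probability $d^{-\sigma}$, and conditionally on this event $L/d$ has the original distribution of $L$. By Markov's inequality, for every $p\in\bP_0$,
\[\Pr(p-1\mid L\text{ and }L\le L_1)\ge\tfrac12(2N)^{-\sigma}\ge\tfrac14N^{-\sigma}.\]
So some value $L\le L_1$ is divisible by $p-1$ for at least $\frac14N^{-\sigma}|\bP_0|\ge\ell N^{1-\beta}$ primes $p\in\bP_0$. None of them divides $L$, because none divides $L_0$.
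\end{proof}

\section{Placing Carmichael Numbers}
The elements of a box need not be evenly distributed, either in size or in residue classes. Multiplying by the divisors of a small auxiliary number removes the bias caused by the major pairs.

\begin{theorem}\label{fourier}
There is a number $\Omega\in[1,Z^{m/2}]$, depending only on $X$ and $\delta$, with the following property. For every box $\bB$ with modulus $L$, there is a product $Q$ of $m$ distinct primes in $(Z/2,Z]$ such that $L'=L\phi(Q)$ is coprime to $Q$ and to all elements of $\bB$, and the following holds.

Let $(c,L')=1$ and $1\le T\le X^{3/2}$. There is a function $\rho(\chi,t)$ with $|\rho|\le1$ such that, for every $z$ with $|\log z-\log(\Omega\min\bB)|\le3W$, either
\begin{equation}\label{good}
\#\Big\{(a,d):a\in\bB,\ d\mid Q,\ ad\equiv c\ (\mathrm{mod}\ L'),\ z<ad\le z+\frac zT\Big\}\ge\frac{|\bB|}{\ell^3T\phi(L')}
\end{equation}
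or
\begin{equation}\label{bad}
\Re\sum_{\chi\bmod L'}\int_{\mathfrak m(\chi,T)}F(\chi,t)\rho(\chi,t)z^{-it}dt\le-\frac1\ell.
\end{equation}
\end{theorem}
\begin{proof}
Choose primes $q_1,\ldots,q_m\in(Z/2,Z]$ independently, each with probability proportional to $\log q$. Let
\[Q=q_1\cdots q_m,\qquad\Omega=\exp\big(\tfrac12\mathbb E\log Q\big),\qquad\Phi(\chi,t)=\prod_{j=1}^m\frac{1+\chi(q_j)q_j^{it}}2.\]
Call $(\chi,t)$ \emph{central} if $\chi$ is principal and $|t|\le1/\log Z$. Central pairs are major, since $\max\bP_i\le2\min\bP_i$.

Let $\psi$ be primitive of conductor at most $X$, and let $|t|\le X^2$. By \eqref{pnt},
\[\mathbb E\,\psi(q_j)q_j^{it}=2\kappa_\psi Z^{it}\int_{1/2}^1v^{it}dv+O(\ell^{-2}).\]
We have $1-|2\int_{1/2}^1v^{it}dv|\gg\min(1,t^2)$. So if $(\psi,t)$ is not central, then
\[\mathbb E\Big|\frac{1+\psi(q_j)q_j^{it}}2\Big|^2\le\frac{1+|\mathbb E\,\psi(q_j)q_j^{it}|}2\le1-\frac{2b}{(\log Z)^2}\]
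for an absolute constant $b>0$. Hence $\mathbb E|\Phi(\psi,t)|\le\exp(-bW^2/(\log Z)^2)$. By \eqref{major} and Markov's inequality, with probability $1-o(1)$ we have
\begin{equation}\label{killed}
\sum_\psi\int_{\substack{|t|\le X^2\\(\psi,t)\text{ major, not central}}}|\Phi(\psi,t)|\,dt\le\frac1\ell.
\end{equation}
The probability that two of the $q_j$ coincide, or that one of them divides $L$, is $O(\ell^2Z^{-1}\log Z)=o(1)$. By Chebyshev's inequality, $|\log Q-2\log\Omega|\le\sqrt m$ with probability at least $\frac12$. Fix distinct $q_j\nmid L$ for which this inequality and \eqref{killed} both hold. The prime factors of $\phi(Q)$ are less than $Z/2$, which gives the coprimality assertions. Note also that $L'\le X$.

Let $w$ be the probability density of the mean of $n_0=\lceil\ell\rceil$ independent uniform variables on $(0,\frac12)$, and let $\hat w(v)=\int w(u)e^{-iuv}du$. Then $w$ vanishes outside $(0,\frac12)$, and
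\[0\le w\le2n_0,\qquad\hat w(v)=1+O(|v|),\qquad|\hat w(v)|\le\min\big(1,(4n_0/|v|)^{n_0}\big).\]
Take $a\in\bB$ and $d\mid Q$ uniformly and independently, and put
\[S=2\pi T\phi(L')\,\mathbb E\Big(\mathbf 1_{ad\equiv c\ (\mathrm{mod}\ L')}\,w\Big(T\log\frac{ad}z\Big)\Big).\]
By orthogonality of characters and Fourier inversion,
\[S=\sum_{\chi\bmod L'}\int_{-\infty}^\infty F(\chi,t)\rho(\chi,t)z^{-it}dt,\qquad\rho(\chi,t)=\overline{\chi(c)}\,\Phi(\chi,t)\,\hat w(t/T).\]
The range $|t|>\ell^2T$ contributes at most $1/\ell$ in absolute value, by the decay of $\hat w$. So do the major, non-central pairs with $|t|\le\ell^2T$, by \eqref{killed}.

For a central pair, $\Phi=Q^{it/2}\prod_j\cos(\frac t2\log q_j)$. Moreover, $\log(a\sqrt Q/z)\ll W$ for all $a\in\bB$. The central contribution is therefore
\[\int_{|t|\le1/\log Z}\big(1+O(W|t|)\big)\prod_{j=1}^m\cos\Big(\frac t2\log q_j\Big)dt.\]
Substitute $t=v/s$, where $s=\sqrt m\log Z$. The product of cosines is positive, is at most $e^{-v^2/9}$, and tends to $e^{-v^2/8}$ for each fixed $v$. Since $W=o(s)$, the integral is $(\sqrt{8\pi}+o(1))/s$. Its real part exceeds $4/\ell$.

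Consequently, if \eqref{bad} fails, then $S\ge1/\ell$. This implies \eqref{good}, because $w\le2n_0$ and $e^{1/(2T)}\le1+1/T$.
\end{proof}

We apply this first to the product sets of Lemma \ref{sort}.

\begin{lemma}\label{transfer}
Let $\mathcal F$ be any family given by Lemma \ref{sort}. If $X/2\le x\le X$ and $1\le T'\le X^{1/2-\delta}$, then
\[\sum_{\bA\in\mathcal F}\frac{|\bA|}{\phi(L_\bA)}\le e^{O(W^3)}\,T'\big(C(x+x/T')-C(x)\big).\]
\end{lemma}
\begin{proof}
Let $\bA\in\mathcal F$. By property 2 and Lemma \ref{dense}, at least $\ell/(2W)$ of its factors $\bP_i$ are dense. Write $\bA=\bU\bB_0\bB_1$, where $\bU$ is the product of the factors which are not dense, $\bB_0$ is the product of $m$ dense factors, and $\bB_1$ is the product of the other dense factors. The elements of $\bB_0$ lie in $[Z^m,e^{mW}]$. Hence $\bB_1$ is a box with least element $V\ge X^{1-\delta/2}$.

Apply Theorem \ref{fourier} to $\bB_1$, obtaining $Q$ and $L'=L_\bA\phi(Q)=X^{o(1)}$. By Lemma \ref{minor}, the alternative \eqref{bad} cannot occur when $T=T'$.

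For $u\in\bU$, let $u'=u/(u,Q\phi(Q))$. As $u$ is square-free, $u'$ is coprime to $QL'$. Also $u'V\Omega\le4X/Z^{m/2}\le x$. Let $\bP$ be one of the factors of $\bB_0$, and let $j\ge0$ be the largest integer with $(\min\bP)^ju'V\Omega\le x$. Then $j\le\ell<|\bP|$. If $f$ is any product of $j$ distinct primes from $\bP$, property 1 shows that $z=x/(fu')$ satisfies
\[-1\le\log z-\log(\Omega V)\le W.\]
Use \eqref{good} with $c\equiv(fu')^{-1}\pmod{L'}$. It gives at least $|\bB_1|/(\ell^3T'\phi(L'))$ pairs $(a,d)$ for which
\[n=fu'ad\]
lies in $(x,x+x/T']$ and is $1$ mod $L'$. The four factors of $n$ are square-free and pairwise coprime, and $p-1\mid L'$ for every $p\mid n$. So $n$ is a Carmichael number.

It remains to allow for repetitions. Give each tuple $(\bA,u,f,a,d)$ constructed above the weight $\binom{\lfloor\ell\rfloor}{\omega(f)}^{-1}$. For given $\bA$ and $u$, there are $\binom{|\bP|}j\ge\binom{\lfloor\ell\rfloor}j$ choices of $f$. Also $|\bU||\bB_1|\ge e^{-mW}|\bA|$ and $\phi(L')\le Z^m\phi(L_\bA)$. The total weight is thus at least
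\[\frac{e^{-O(W^3)}}{T'}\sum_{\bA\in\mathcal F}\frac{|\bA|}{\phi(L_\bA)}.\]

Now fix $n$. Given $f$, $d$, and the integer $g=(u/u')\min\bB_0$, we can compute
\[\frac{ng}{fd}=ua\min\bB_0\in\bA.\]
This number determines $\bA$, since the members of $\mathcal F$ are disjoint, and then it determines $u$ and $a$. We have $d\le Z^m$ and $g\le Z^{2m}e^{mW}$. For each $j$, the number $n$ has at most $\binom{\lfloor\ell\rfloor}j$ divisors $f$ with $\omega(f)=j$. So the tuples producing $n$ have total weight at most $(\ell+1)Z^{3m}e^{mW}=e^{O(W^3)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
For $y,T,x,T'$ as in Lemmas \ref{sort} and \ref{transfer}, those lemmas give
\[T\big(C(y+y/T)-C(y)\big)\le e^{O(W^3)}T'\big(C(x+x/T')-C(x)\big)+o\big(C(X)/\ell\big).\]
Here $W^3=o(\ell^\delta)$. For the upper bound, take $y=X$, $T=X/h$, $x=X/2$ and $T'=1$. For the lower bound, the pigeonhole principle provides $y\in[X/G^2,X/2]$ with $C(2y)-C(y)\ge C(X)/\ell$. Take this $y$, with $T=1$, $x=X$ and $T'=X/h$.
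\end{proof}

We turn to shorter intervals. Let $L$, $N$ and $\bP$ be as in Lemma \ref{thin}. Suppose that
\[X^{1/3}\le U\le2X,\qquad1\le h\le U,\]
and put $T=2U/h$ and $H=\ell^2T$.

List $\bP$ in increasing order and cut off consecutive blocks $\bP_1,\bP_2,\ldots$ of $\lceil N^{1-\beta}\rceil$ primes each. There are at least $\lfloor\ell/2\rfloor$ blocks, and each is dense for $L$. Let $k$ be the largest integer for which $\bB=\bP_1\cdots\bP_k$ satisfies $\Omega\min\bB\le U$. Since the blocks are consecutive,
\[\frac{\max\bB}{\min\bB}\le\frac{\max\bP_k}{\min\bP_1}\le2,\]
so $\bB$ is a box. As $k\le\ell/\log\ell$, we have $2^k\lesssim1$, and hence
\begin{equation}\label{size}
N^k\gtrsim U,\qquad|\bB|\gtrsim UX^{-\beta}.
\end{equation}

We need a sharper substitute for Lemma \ref{minor}. Define
\[\|f\|^2=\int_{-2H}^{2H}|f(t)|^2\Big(1-\frac{|t|}{2H}\Big)dt.\]
The weight has a non-negative Fourier transform. Expanding the square therefore gives the \emph{majorant principle} \cite[Chapter 7]{M}: the norm of an absolutely convergent sum $\sum b_\nu e^{it\theta_\nu}$ does not decrease if each $b_\nu$ is replaced by a real number which is at least $|b_\nu|$. By an \emph{average} we mean a finite sum of this form with $b_\nu\ge0$ and $\sum b_\nu=1$.

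\begin{lemma}\label{sharp}
Let $I\subseteq\{1,\ldots,k\}$ and let $\chi$ be any character.
\begin{enumerate}
\item If $N^{|I|}\ge H^{1+\beta}$, then $\|F_I(\chi,\cdot)\|\lesssim1$.
\item Let $M$ be an average with $\|M\|^2\ll K$, where $1\le K\le2X$. If $N^{|I|}\ge K^{1+2\beta}$, then $\|MF_I(\chi,\cdot)\|\lesssim1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the majorant principle we may take $\chi$ to be trivial, and we omit it from the notation. Let $J$ be a set of $j$ indices. The coefficients of $F_J$ are at most $N^{-(1-\beta)j}$, and are supported on integers up to $D=(2N)^j\lesssim N^j$. They are thus majorized by those of $3N^{-(1-\beta)j}\sum_nn^{it}e^{-n/D}$. Any average $M'$ satisfies $|M'|\le1$, so \eqref{zeta} gives
\begin{equation}\label{step}
\|M'F_J\|^2\lesssim N^{2\beta j}\big(1+N^{-j}\|M'\|^2\big).
\end{equation}

For part 1, choose $I_0\subseteq I$ with $H/N<N^{|I_0|}\le H$, and put $M'=F_{I_0}$ and $Y=H^\beta$. Then $\|M'\|^2\lesssim Y$ by \eqref{mvt}. For part 2, choose $I_0\subseteq I$ with $K/N<N^{|I_0|}\le K$, and put $M'=MF_{I_0}$ and $Y=K^{2\beta}$. Then $\|M'\|^2\lesssim Y$ by \eqref{step}.

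In both cases, the hypothesis on $I$ lets us choose $J\subseteq I\setminus I_0$ with $Y\le N^{|J|}<NY$. Since $Y=G^{O(1)}$ and $\beta\to0$, \eqref{step} gives $\|M'F_J\|^2\lesssim(NY)^{2\beta}\lesssim1$. The remaining factors of $F_I$ have modulus at most $1$.
\end{proof}

Put $h_1=\sqrt X\,G^{1/2+2\epsilon}$, and call $x\in[U,2U]$ \emph{deficient} if
\[C(x+h)-C(x)<h/G^{1+3\epsilon}.\]

\begin{lemma}\label{deficient}
The deficient points have measure at most $UG^{1+3\epsilon}h^{\beta-1}$. If $h\ge h_1$, there are none.
\end{lemma}
\begin{proof}
Apply Theorem \ref{fourier} to $\bB$ with $c=1$. Here $L'\lesssim1$, and every $z=x\in[U,2U]$ is allowed, because $1\le x/(\Omega\min\bB)\le4N$. The products $ad$ counted in \eqref{good} are distinct Carmichael numbers in $(x,x+h]$. By \eqref{size}, the right side of \eqref{good} is $\gtrsim h/G^{1+2\epsilon}$. Hence every deficient $x$ satisfies \eqref{bad}.

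Let $x_1,\ldots,x_R$ be deficient, and put $M(t)=\frac1R\sum_rx_r^{-it}$. Suppose that $j_1,j_2\ge0$ are integers with
\begin{equation}\label{room}
N^{j_1+j_2}\lesssim UG^{-\epsilon}.
\end{equation}
By \eqref{size}, we can partition the indices into sets $I_1,I_2,I_3$ with $|I_1|=j_1$, $|I_2|=j_2$ and $N^{|I_3|}\gtrsim G^\epsilon$. At minor pairs, $|F_{I_3}|\lesssim G^{-\epsilon/10}$. Averaging \eqref{bad} over the $x_r$ and applying the Cauchy--Schwarz inequality, we find that
\begin{equation}\label{contra}
G^{\epsilon/10}\lesssim\max_{\chi\bmod L'}\|F_{I_1}(\chi,\cdot)\|\,\|MF_{I_2}(\chi,\cdot)\|.
\end{equation}
In what follows, $j_1$ is the least integer with $N^{j_1}\ge H^{1+\beta}$.

Suppose that $h\ge h_1$ and that a deficient point exists. Take $R=1$ and $j_2=j_1$. Then
\[N^{j_1+j_2}\lesssim(U/h)^{2+2\beta}\ll UX^\beta G^{-1-4\epsilon}=UG^{-2\epsilon},\]
so \eqref{room} holds. As $|M|=1$, part 1 of Lemma \ref{sharp} contradicts \eqref{contra}.

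For the bound on the measure, put $K=h^{1-\beta}X^{-\beta}G^{-\epsilon}$. We must show that the measure is at most $U/K$, and we may assume that $K\ge1$. Suppose that the measure is larger. Choose a maximal set of deficient points $x_1,\ldots,x_R$ whose logarithms are spaced at least $1/H$ apart. Then $R\gg H/K$, so $\|M\|^2\ll H/R\ll K$ by \eqref{mvt}. Let $j_2$ be the least integer with $N^{j_2}\ge K^{1+2\beta}$. Since $K\le h$,
\[N^{j_1+j_2}\lesssim(U/h)^{1+\beta}Kh^{2\beta}=U^{1+\beta}X^{-\beta}G^{-\epsilon}\ll UG^{-\epsilon}.\]
Thus \eqref{room} holds again, and the two parts of Lemma \ref{sharp} contradict \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
For $1\le h\le X$, let $\mathbf E(h)$ be the set of $x\in[0,X]$ with $C(x+h)-C(x)<h/(2G^{1+3\epsilon})$. It contains the exceptional set of the theorem.

If $h\ge2h_1$, apply Lemma \ref{deficient} to the interval $(x+h/2,x+h]$, with $U=x+h/2$. This shows that $\mathbf E(h)$ is empty. As $2h_1\le\sqrt{XG^{1+\delta}}$, the last assertion of the theorem follows.

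If $h<2h_1$, let $U_0=\max(h,X^{1/3})$, and note that $U_0\ll XG^{1+4\epsilon}/h$. We bound the part of $\mathbf E(h)$ in $[0,U_0]$ trivially, and sum Lemma \ref{deficient} over $U=2^iU_0\le X$. This gives
\begin{equation}\label{measure}
\operatorname{meas}\mathbf E(h)\ll XG^{1+4\epsilon}h^{\beta-1}.
\end{equation}
For $h\ge G$ the right side is $o(XG/h^{1-\delta})$. For $h<G$ the claimed bound exceeds $X$, so there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
Write $g_n=c_{n+1}-c_n$, where $c_{n+1}\le X$. Since $\mathbf E(2h_1)$ is empty, every $g_n$ is at most $2h_1$, and $\sum g_n\sim X$. There are $C(X)-1$ gaps, so their mean is asymptotic to $G$. For $\gamma\ge1$, the lower bound follows from H\"older's inequality.

A gap with $g_n>2h$ contributes at least $g_n/2$ to the measure of $\mathbf E(h)$. We group the gaps above $2G$ into the ranges $(2h,4h]$, where $h=2^iG\le h_1$ and $i\ge0$. For $1\le\gamma\le2$, \eqref{measure} gives
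\[\sum g_n^\gamma\ll XG^{\gamma-1}+XG^{1+4\epsilon}\sum_hh^{\gamma-2+\beta}.\]
The last sum has $O(\ell)$ terms. If $\gamma<2$, it is $\lesssim G^{\gamma-2}$. If $\gamma=2$, it is $\lesssim h_1^\beta\lesssim G^{1/2+\epsilon}$. Dividing by $C(X)=X/G$ and recalling that $\epsilon$ may be taken arbitrarily small, we obtain the theorem for $1\le\gamma\le2$.

Finally, let $\theta(\gamma)$ be the logarithm to base $G$ of the mean of the $g_n^\gamma$. This is a convex function of $\gamma$, with $\theta(0)=0$, $\theta(1)=1+o(1)$ and $\theta(\frac32)=\frac32+o(1)$. Hence $\theta(\gamma)=\gamma+o(1)$ for $0<\gamma<1$ as well.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGP} W. R. Alford, A. Granville, and C. Pomerance, There are infinitely many Carmichael numbers, \emph{Ann. of Math.} 139 (1994), 703--722.
\bibitem{A} L. Alp\"oge, with Claude, Lean proof of the Riemann hypothesis for the zeta function and for Dirichlet $L$-functions, released 20 November 2026. For an exposition, see \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.
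\bibitem{E} P. Erd\H{o}s, On pseudoprimes and Carmichael numbers, \emph{Publ. Math. Debrecen} 4 (1956), 201--206.
\bibitem{G} A. Granville, with Claude, The number of Carmichael numbers up to $x$, arXiv:2612.25606.
\bibitem{HB} D. R. Heath-Brown, The differences between consecutive smooth numbers, \emph{Acta Arith.} 184 (2018), 267--285.
\bibitem{J} S. Jain, Smooth numbers in short intervals, arXiv:2502.10530.
\bibitem{KKHH} J. Kohlmeyer, L. Kruer, W. Howe, and G. Huffman, \emph{erdos1057-lean}, GitHub repository JENW1N/erdos1057-lean, 2026.
\bibitem{L} D. Larsen, Bertrand's postulate for Carmichael numbers, \emph{Int. Math. Res. Not.} (2023), 13072--13098.
\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, Multiplicative functions in short intervals, \emph{Ann. of Math.} 183 (2016), 1015--1056.
\bibitem{M} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, CBMS 84, Amer. Math. Soc., 1994.
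\bibitem{O} OpenAI, The Poisson--Dirichlet law for prime predecessors, preprint, 2026.
\bibitem{P} C. Pomerance, On the distribution of pseudoprimes, \emph{Math. Comp.} 37 (1981), 587--593.
\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\end{thebibliography}

\end{document}
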